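# A short proof that continuous derivations of locally measurable operators are inner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, Chilin and Sukochev proved that, for every von Neumann algebra $M$, each derivation of $LS(M)$ that is continuous in the local measure topology is inner. We give a short proof that treats all von Neumann algebras at once. It rests on a maximal family of solutions of the equation $\delta(a)a=\lambda a$ and a two-term formula for the implementing operator.

## 1. Introduction

Let $M$ be a von Neumann algebra. Let $L=LS(M)$ be the $*$-algebra of locally measurable operators affiliated with $M$, and let $t$ be the local measure topology on $L$. A *derivation* is a linear map $\delta$ with $\delta(xy)=\delta(x)y+x\delta(y)$. We write $[d,x]=dx-xd$.

**Theorem.** *Let $M$ be any von Neumann algebra.*

*(a) If a derivation $\delta:M\to L$ is continuous from the norm topology to $t$, then there is $d\in L$ with $\delta(x)=[d,x]$ for all $x\in M$.*

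*(b) A derivation of $L$ is inner whenever its restriction to $M$ is norm-to-$t$ continuous. In particular, every $t$-continuous derivation of $L$ is inner.*

The last sentence is the main theorem of Ber, Chilin and Sukochev [5, Theorem 4.1]. The contribution of this paper is the proof.

### Previous work

The type I case is due to Albeverio, Ayupov and Kudaybergenov [1]. Ber [3] proved the analogous theorem for $\tau$-measurable operators.

The only proof of the general theorem that I know is that of [5]. It uses maximal "$\lambda$-systems" of operator inequalities to find large corners $qMq$ on which $q\delta(\cdot)q$ is bounded. It applies the Kadison–Sakai theorem in these corners and passes to a limit.

Ayupov and Kudaybergenov [2] gave another proof for finite $M$. They use a maximal partial isometry satisfying an operator inequality. They then extend innerness from one corner by repeated doubling, using the centre-valued trace, and quote [1] for type I.

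The continuity hypothesis can be dropped when $M$ is properly infinite [4, 5] or of type II$_1$ [6], but not in general [1]. The recent innerness theorems of [7] concern quasi-Banach bimodules rather than $LS(M)$.

### What is new

The new idea is to replace the operator inequalities of [2, 5] by the equation
$$\delta(a)a=\lambda a,\qquad \|a\|\le 1 .$$
Solutions can be added using only the Leibniz rule. A polar decomposition produces a solution wherever $\delta$ is large on a projection. The range projection $p$ of a solution satisfies $p=\delta(a/\lambda)p$, so continuity shows at once that $p$ is small when $\lambda$ is large.

The table compares the two proofs of the general theorem, using the arXiv numbering of [5].

| Task | In [5] | Here |
|---|---|---|
| Preliminary reductions | To self-adjoint $\delta$ and $\sigma$-finite centre | None |
| Finding a bounded corner | $\lambda$-systems, with maximality used twice (3.7, 3.8) | One equation (Lemma 1) and binary expansion |
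| Showing the corner is large | Operator inequalities and dimension estimates (3.10, 3.11, part of 4.1) | $p=\delta(a/\lambda)p$ and a count of supports |
| Constructing $d$ | Nested corners, recursively corrected implementers, a Cauchy estimate, completeness of $L$ | A two-term formula on each central summand (Lemma 2) |
| Passing from $M$ to $L$ | Density, and the induced topologies on corners | One algebraic identity |

The plan of finding a bounded corner by exhaustion, and the count of supports, come from [5]. The idea of extending algebraically from a single corner appears in [2]. Lemma 2 carries it out by the familiar computation behind Morita invariance of Hochschild cohomology.

The only result about derivations that we quote is the classical Kadison–Sakai theorem, which both earlier proofs also use. Section 5 adds a short proof of the properly infinite case without any continuity hypothesis.

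## 2. Standard facts

We use the following basic facts about $L$ (see [11, 13]) and $M$ (see [12, Chapter V, §1]). Projections and contractions always belong to $M$. For $x\in L$, an inequality $\|x\|\le C$ includes the assertion that $x\in M$.

**Supports.** Each $y\in L$ has a polar decomposition $y=w|y|$ with $w\in M$ and $|y|\in L$. Bounded Borel functions of $|y|$ lie in $M$. The left and right supports $l(y)=ww^*$ and $r(y)=w^*w$ are equivalent. We put $s(y)=l(y)\vee r(y)$.

For $x,y\in L$, we have $xy=0$ if and only if $r(x)l(y)=0$. Hence annihilation passes to strongly convergent sums in $M$: if $xa_i=0$ for all $i$, then $x\sum_i a_i=0$, and likewise on the other side.

**Central sums.** Let $z_n$ be orthogonal central projections with sum $1$, and let $d_n\in L$. Then there is a unique $d\in L$ with $z_nd=z_nd_n$ for all $n$. It is the direct sum of the operators $z_nd_n$, which is locally measurable by the definition of that notion.

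**The topology.** Identify the centre of $M$ with $L^\infty(\Omega,\mu)$, and let $D$ be a dimension function on the projections of $M$. The topology $t$ is a Hausdorff vector topology [13]. A base at $0$ consists of the following sets, where $\varepsilon>0$ and $\mu(B)<\infty$:
$$U=\bigl\{x\in L:\ \|xe\|\le\varepsilon\ \text{ and }\ \mu\bigl(B\cap\{D(1-e)>\varepsilon\}\bigr)\le\varepsilon\ \text{ for some projection } e\bigr\}.$$
Arrows will denote convergence in $t$. Taking $e=1$ shows that norm convergence implies $t$-convergence. We need only one other property:
$$uUv\subset U\quad\text{for all contractions }u,v. \tag{1}$$
To check it, let $e$ witness $x\in U$ and put $e'=1-r((1-e)v)$. Then $ve'=eve'$ and $1-e'\precsim 1-e$, so $e'$ witnesses $uxv\in U$.

For sequences of projections, (1) gives
$$e_n\precsim f_n\to0\ \Longrightarrow\ e_n\to0,\qquad\quad e_n\to 0,\ f_n\to0\ \Longrightarrow\ e_n\vee f_n\to0. \tag{2}$$
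For the first implication, write $e_n=v_n^*f_nv_n$ with $v_n$ a partial isometry. The second follows from the first and Kaplansky's formula $(e\vee f)-e\sim f-(e\wedge f)$.

**Comparison theorem.** For any projections $e,f$ there is a central projection $z$ with $ze\precsim zf$ and $(1-z)f\precsim(1-z)e$.

**Kadison–Sakai theorem** [8, 10]. Every derivation of a von Neumann algebra into itself is inner.

## 3. Two lemmas

In this section $\delta:M\to L$ is any derivation. No continuity is assumed.

**Lemma 1.** *For every $\lambda>0$ there is a contraction $a$ with $\delta(a)a=\lambda a$ such that $q=1-\bigl(s(a)\vee s(\delta(a))\bigr)$ satisfies*
$$\|q\delta(e)q\|\le2\lambda\quad\text{for every projection }e\le q .$$

*Proof.* Call a contraction $b$ a *solution* if $\delta(b)b=\lambda b$. By Zorn's lemma there is a maximal set $\{a_i\}$ of nonzero solutions, possibly empty, such that
$$s(a_i)s(a_j)=0\quad\text{and}\quad a_i\delta(a_j)=0\qquad(i\ne j).$$
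Put $s_i=s(a_i)$. The block-diagonal strong sum $a=\sum_i a_i$ is a contraction, and $a_i=as_i=s_ia$.

*The sum $a$ is a solution.* For each $j$ we have $(a-a_j)a_j=0$ and $(a-a_j)\delta(a_j)=0$. Applying $\delta$ to the first identity and using the second gives $\delta(a-a_j)a_j=0$. Thus $(\delta(a)-\lambda)a_j=0$ for all $j$, and so $(\delta(a)-\lambda)a=0$.

*The only solution in $qMq$ is $0$.* The projection $q$ annihilates $a$ and $\delta(a)$ on both sides. In particular $qa_j=a_jq=0$, so $qs_j=0$. For $b\in qMq$ we therefore have $s(b)s_j=0$, and also
$$b\delta(a_j)=b\delta(a)s_j+ba\delta(s_j)=0,\qquad a_j\delta(b)=s_ja\delta(b)=-s_j\delta(a)b=0 .$$
So a nonzero solution in $qMq$ could be added to $\{a_i\}$, contradicting maximality.

*The estimate.* Let $e,f$ be orthogonal projections with $e+f=q$. Take the polar decomposition $y=w|y|$ of $y=f\delta(f)e$. Put
$$b=g(|y|)w^*,\qquad\text{where}\quad g(\xi)=\begin{cases}\lambda/\xi,&\xi>\lambda,\\ 0,&0\le\xi\le\lambda.\end{cases}$$
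Since $r(y)\le e$ and $l(y)\le f$, the contraction $b$ lies in $eMf\subset qMq$. Using $b=ebf$ and $fb=0$, we get
$$\delta(b)b=\delta(bf)b=b\delta(f)b=byb=g(|y|)\,|y|\,g(|y|)\,w^*=\lambda b .$$
So $b$ is a solution in $qMq$, and hence $b=0$. Then $g(|y|)=bw=0$, which means that $\|f\delta(f)e\|\le\lambda$. By symmetry, $\|e\delta(e)f\|\le\lambda$.

Finally, the Leibniz rule gives $\delta(e)=e\delta(e)+\delta(e)e$, hence $e\delta(e)e=0$. It also gives $f\delta(e)=-\delta(f)e$. Therefore
$$q\delta(e)q=e\delta(e)f+f\delta(e)e=e\delta(e)f-f\delta(f)e,$$
which has norm at most $2\lambda$. ∎

**Lemma 2.** *Let $q$ be a projection with $q\,\delta(qMq)\,q\subset M$, and let $z$ be a central projection with $z(1-q)\precsim q$. Then there is $d\in L$ with $z\delta(x)=z[d,x]$ for all $x\in M$.*

*Proof.* The map $h\mapsto q\delta(h)q$ is a derivation of $qMq$ into itself. By the Kadison–Sakai theorem, it equals $[c,\cdot\,]$ for some $c\in qMq$. Define $T:Mq\to L$ by
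$$T(y)=\delta(y)q+yc.$$
For $x\in M$, $y\in Mq$ and $h\in qMq$, the Leibniz rule gives
$$T(xy)=\delta(x)y+xT(y),\qquad T(yh)=\delta(y)h+y[c,h]+yhc=T(y)h. \tag{3}$$

Put $v_1=zq$, and choose $v_2\in M$ with $v_2v_2^*=z(1-q)$ and $v_2^*v_2\le q$. Then $v_1,v_2\in zMq$ and $v_1v_1^*+v_2v_2^*=z$. Set
$$d=T(v_1)v_1^*+T(v_2)v_2^* .$$
Every $y\in zMq$ equals $\sum_i v_i(v_i^*y)$, with $v_i^*y\in qMq$. So the second identity in (3) gives $T(y)=dy$ for $y\in zMq$. The first identity now gives
$$\delta(x)v_i=T(xv_i)-xT(v_i)=[d,x]v_i .$$
Multiply on the right by $v_i^*$ and sum over $i=1,2$. ∎

## 4. Proof of the theorem

**(a)** For each $n\ge1$, let $a_n$ and $q_n$ be given by Lemma 1 with $\lambda=n$.

*Step 1: $q_n\delta(q_nMq_n)q_n\subset M$.* By linearity it suffices to consider a positive contraction $x\in q_nMq_n$. Binary expansion in the Borel functional calculus gives a norm-convergent series $x=\sum_{k\ge1}2^{-k}e_k$ with projections $e_k\le q_n$. By continuity and (1), the series
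$$\sum_{k\ge1}2^{-k}q_n\delta(e_k)q_n$$
converges in $t$ to $q_n\delta(x)q_n$. By Lemma 1, it also converges in norm to an element of $M$. The two limits agree because $t$ is Hausdorff.

*Step 2: $1-q_n\to0$.* Put $p_n=l(a_n)$. From $(\delta(a_n)-n)a_n=0$ we get $(\delta(a_n)-n)p_n=0$. Since $\|a_n/n\|\le1/n$, continuity and (1) give
$$p_n=\delta(a_n/n)\,p_n\to0 .$$
Now
$$a_n=p_na_n,\qquad \delta(a_n)=\delta(p_n)p_na_n+p_n\delta(a_n).$$
So $1-q_n=s(a_n)\vee s(\delta(a_n))$ lies below the join of the left and right supports of three operators of the form $xp_ny$, with $x,y\in L$. Each of these six supports is subequivalent to $p_n$, because
$$r(xp_ny)\sim l(xp_ny)\le l(xp_n)\sim r(xp_n)\le p_n .$$
By (2), $1-q_n\to0$.

*Step 3: construction of $d$.* By the comparison theorem there are central projections $z_n$ with
$$z_n(1-q_n)\precsim q_n,\qquad (1-z_n)q_n\precsim 1-q_n .$$
Put $z_0=1-\bigvee_{n\ge1}z_n$. For every $n$, both terms of $z_0=z_0q_n+z_0(1-q_n)$ are subequivalent to $1-q_n$. By Step 2 and (2), both tend to $0$. Hence $z_0=0$.

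The central projections $z_n'=z_n\prod_{1\le k<n}(1-z_k)$ are therefore orthogonal with sum $1$, and $z_n'(1-q_n)\precsim q_n$. By Step 1 and Lemma 2 there are $d_n\in L$ with $z_n'\delta(x)=z_n'[d_n,x]$ for all $x\in M$. Let $d\in L$ satisfy $z_n'd=z_n'd_n$ for all $n$. Then $\delta(x)=[d,x]$ for all $x\in M$.

**(b)** By (a), there is $d\in L$ such that the derivation $\Delta=\delta-[d,\cdot\,]$ of $L$ vanishes on $M$. Given $x\in L$, put $b=(1+|x|)^{-1}$. Both $b$ and $xb$ lie in $M$, so
$$0=\Delta(xb)=\Delta(x)b .$$
Since $b$ is invertible in $L$, we get $\Delta(x)=0$. Thus $\delta=[d,\cdot\,]$ on $L$.

Norm convergence implies $t$-convergence, so this applies to every $t$-continuous derivation of $L$. ∎

## 5. Properly infinite algebras

The next result is [5, Theorem 4.2], where it is deduced using the automatic continuity theorem of [4]. Our theorem needs only norm-to-$t$ continuity on $M$. This follows from a short gliding-hump argument, of the kind that is classical in automatic continuity theory (compare [9]).

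**Corollary.** *If $M$ is properly infinite, then every derivation from $M$ or from $L$ into $L$ has the form $[d,\cdot\,]$ with $d\in L$.*

*Proof.* By the theorem, it suffices to show that $\delta|_M$ is norm-to-$t$ continuous. For this, given a basic neighbourhood $U$, it is enough to find $\lambda>0$ such that $\delta$ maps all contractions into $\lambda(U+U+U)$.

Since $M$ is properly infinite, it contains isometries $u_1,u_2,\dots$ with orthogonal ranges. Choose $\lambda_n\ge n$ with $\delta(u_n),\delta(u_n^*)\in\lambda_nU$. If no $\lambda_n$ works, there are contractions $x_n$ with $\delta(x_n)\notin\lambda_n(U+U+U)$.

The strong sum $x=\sum_n u_nx_nu_n^*$ is a contraction, and $x_n=u_n^*xu_n$. Hence
$$\delta(x_n)=\delta(u_n^*)xu_n+u_n^*\delta(x)u_n+u_n^*x\delta(u_n).$$
For large $n$ we have $\delta(x)\in\lambda_nU$. By (1), all three terms then lie in $\lambda_nU$, a contradiction. ∎
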